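\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\area}{\mathcal{H}^{n-1}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sd}{\mathbin{\triangle}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the isoperimetric foliation theorem]{A short proof of the Eichmair--Metzger theorem on isoperimetric foliations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\emph{Which regions have the least boundary area for their volume?} In Euclidean space they are the balls, wherever these are placed. A positive mass at infinity removes this freedom. M. Eichmair and J. Metzger made this precise in the main theorem of \cite{EM}, of which we give a short proof here. The terminology is explained in Sections \ref{sec:def} and \ref{sec:com}.

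\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{thm:main}
Suppose that the initial data set $(M,g)$ has dimension $n\ge3$ and is $C^0$-asymptotic to Schwarzschild of mass $m>0$. Then the following hold for a suitable $V_0>0$.
\begin{enumerate}[(a)]
\item For each $V\ge V_0$ there is an isoperimetric region $\Omega_V$ of volume $V$. Every such region is smooth. Its boundary is a graph over the centered coordinate sphere $S_r$ that encloses the volume $V$, and for every $\alpha\in(0,1)$ the scale invariant $C^{2,\alpha}$ norm of this graph tends to zero as $V\to\infty$.
\item If the asymptotics hold in $C^2$, then $\Omega_V$ is the only isoperimetric region of volume $V$, and the boundaries $\{\partial\Omega_V\}_{V\ge V_0}$ are the leaves of a smooth foliation of $M\setminus\operatorname{int}\Omega_{V_0}$.
\item If in addition $(M,g)$ is asymptotically even, then the center of mass of $\partial\Omega_V$ tends to that of $(M,g)$ as $V\to\infty$.
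\end{enumerate}
\end{theorem}

Part (a) follows from Proposition \ref{prop:exist} and Theorem \ref{thm:graph}. Parts (b) and (c) are Theorems \ref{thm:unique} and \ref{thm:com}. We minimize among all sets of finite perimeter, so $\Omega_V$ also minimizes among smooth regions. The second result of \cite{EM}, on three-manifolds of non-negative scalar curvature, is independent of Theorem \ref{thm:main} and is not discussed here.

Foliations of the end by constant mean curvature spheres go back to G. Huisken and S.-T. Yau \cite{HY} and to R. Ye \cite{Ye}. L.-H. Huang \cite{Huang1,Huang2} identified their center with the Hamiltonian center of mass. H. Bray \cite{Bray} showed that the centered spheres of the exact Schwarzschild metric are isoperimetric; see also his work with F. Morgan \cite{BM}. An effective version of his argument underlies the proof of Theorem \ref{thm:main} in \cite{EM} and of its three-dimensional predecessor \cite{EM3}. Later work has concentrated on weaker asymptotics. O. Chodosh, M. Eichmair, Y. Shi, and H. Yu \cite{CESY} and H. Yu \cite{Yu} characterized large isoperimetric regions when $n=3$, under conditions on the scalar curvature. M. Eichmair and T. Koerber \cite{EK} gave a short construction of the constant mean curvature foliation and of its center in all dimensions by Lyapunov--Schmidt reduction. Their paper is the closest earlier work to our Sections \ref{sec:unique} and \ref{sec:com}. It allows general asymptotics, but it uses decay of three derivatives of the metric, and it does not show that the leaves are isoperimetric.

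Our proof is simpler in the following respects.
\begin{enumerate}[(i)]
\item \emph{Position.} Like H. Bray, we transplant the Euclidean isoperimetric inequality by a radial map. We use one map for all volumes, given essentially by the area radius. It does not increase lengths, and it turns the volume of $M$ into a measure whose density is radially decreasing up to lower order terms. The bathtub principle \cite[Theorem 1.14]{LL} then locates \emph{every} set that does at least as well as a coordinate ball. This replaces the cones, the volume preserving charts, the Hawking mass, and the area growth estimates of \cite{EM3,EM}. Trading a perimeter density for a volume density by a radial change of variables is a known device, see e.g. \cite{DHHT}. We have not seen it used for the present problem.
\item \emph{Existence.} The estimate in (i) applies to the members of a minimizing sequence. A single truncation, of the kind due to F. Almgren (cf. \cite[Chapter 29]{Maggi}), therefore gives existence and at the same time excludes holes and distant components. There is no need to analyze volume that escapes to infinity.
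\item \emph{Uniqueness and foliation.} The translational part of the constant mean curvature equation is of the order of the rescaled mass. We express it through the flux identity of \cite[Section 5]{HY} and divide by that order. Such a division is familiar from Lyapunov--Schmidt arguments as in \cite{Ye,EK}. Here it is made at the outset, so that no reduction is needed and the implicit function theorem is applied to the whole problem at once. We do not use Simons' identity, Stampacchia iteration, eigenvalue estimates, a continuity method, or S. Brendle's Alexandrov theorem \cite{Brendle}, all of which enter in \cite{EM}.
\item \emph{Center of mass.} We evaluate the same equation on the centered coordinate sphere and use L.-H. Huang's identity for the center of mass integral. The approximation by off-center spheres, the iteration of decay rates, and the separate argument for $n=3$ based on \cite{DM} are no longer needed.
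\end{enumerate}
We take for granted the Euclidean isoperimetric inequality, the basic theory of sets of finite perimeter \cite{Maggi}, standard elliptic theory \cite{GT}, and the small excess regularity theorem stated in Appendix \ref{app:perimeter}. No result of \cite{EM3,EM,EK} is assumed.

\section{Definitions and notation}\label{sec:def}

The hypotheses are those of \cite{EM}. We write $\delta$ for the Euclidean metric.

\begin{definition}\label{def:data}
An initial data set is a smooth, complete, connected Riemannian manifold $(M,g)$ of dimension $n\ge3$ without boundary, together with a chart $x:M\setminus U\to\{|x|\ge\frac12\}\subset\R^n$ on the complement of a bounded open set $U$, in which
\[
\partial^j(g-\delta)=O(|x|^{-1-j})\qquad\text{for } j=0,1,2.
\]
It is $C^k$-asymptotic to Schwarzschild of mass $m>0$ if there is $\gamma\in(0,1]$ with
\[
\partial^j(g-g_m)=O(|x|^{2-n-\gamma-j})\quad\text{for }0\le j\le k,\qquad g_m:=\Big(1+\frac{m}{2|x|^{n-2}}\Big)^{\frac4{n-2}}\delta .
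\]
When $k=2$, it is called asymptotically even if the scalar curvature of $g$ satisfies $\Scal(x)-\Scal(-x)=O(|x|^{-n-1-\gamma})$.
\end{definition}

Since $\gamma\le n-2$, the Schwarzschild asymptotics can be written as
\begin{equation}\label{eq:asym}
\partial^j\big(g-(1+2\varphi)\delta\big)=O(|x|^{2-n-\gamma-j}),\qquad \varphi(x):=\frac{m}{n-2}|x|^{2-n}.
\end{equation}
Throughout, $(M,g)$ is at least $C^0$-asymptotic to Schwarzschild of mass $m>0$. The letters $c,C$ denote positive constants that depend only on the initial data set, and $r$ is always large.

Let $S_r=\{|x|=r\}$ and let $B_r\subset M$ be the compact region that it bounds. The $g$-volume and the $g$-perimeter of a Borel set $\Omega\subset M$ are denoted by $|\Omega|$ and $P(\Omega)=\area_g(\partial^*\Omega)$. A subscript indicates the use of another metric. We identify sets that differ by a null set, and we take $\partial\Omega$ to be the closure of the reduced boundary $\partial^*\Omega$.

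\begin{definition}
A competitor for $B_r$ is a Borel set $\Omega\subset M$, not necessarily bounded, with $|\Omega|=|B_r|$ and $P(\Omega)\le P(B_r)$. An isoperimetric region of volume $|B_r|$ is a competitor for $B_r$ of least perimeter.
\end{definition}

We write $D_\rho(p)$ for Euclidean balls and $D_\rho=D_\rho(0)$. The unit sphere in $\R^n$ is $\Sp$, its area is $\omega$, and its points are denoted by $\theta$. On the annulus $A=\{\frac12\le|x|\le2\}$ we consider the rescaled metrics $(g_r)_{ij}(x)=g_{ij}(rx)$. By Definition \ref{def:data}, $g_r\to\delta$ in $C^2(A)$ as $r\to\infty$.

For $u:\Sp\to(-\frac12,\frac12)$ let $z_u(\theta)=(1+u(\theta))\theta$ and $\Sigma_u=z_u(\Sp)$. Functions on $\Sigma_u$ are identified with functions on $\Sp$ through $z_u$. The letter $\nu$ always stands for a \emph{Euclidean} outward unit normal. Let $H(u,k)$ be the mean curvature of $\Sigma_u$ in a metric $\delta+k$ on $A$, with the convention $H(0,0)=n-1$. It has the form
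\begin{equation}\label{eq:form}
H(u,k)=-a^{ij}\nabla^2_{ij}u+b,
\end{equation}
where $a^{ij}$ and $b$ are smooth functions of $(\theta,u,\nabla u,k\circ z_u,\partial k\circ z_u)$ and $(a^{ij})$ is positive definite.

\section{An isoperimetric comparison in the area radius}\label{sec:comparison}

The idea is clearest in the exact Schwarzschild geometry. In terms of the area radius $\rho$, the metric outside the horizon is
\[
(1-2m\rho^{2-n})^{-1}d\rho^2+\rho^2g_{\Sp}.
\]
It dominates the flat metric $d\rho^2+\rho^2g_\Sp$, and the two agree on centered spheres. So a surface that encloses the horizon and has the area of a given centered sphere encloses at most as much flat volume as that sphere. The volume density $(1-2m\rho^{2-n})^{-1/2}$ is decreasing, so the surface also encloses at most as much Schwarzschild volume. This is H. Bray's inequality. We now show that the argument survives the perturbation.

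\begin{lemma}\label{lem:chart}
There are $s_0>1$ and a radial chart $y=\Phi(x)=\psi(|x|)\frac{x}{|x|}$ of $\{|x|\ge s_0\}$, with $\psi(s)/s\to1$ as $s\to\infty$, in which
\begin{enumerate}[(a)]
\item $g\ge\sum_i dy_i^2$;
\item the volume element of $g$ is $\big(1+m|y|^{2-n}+O(|y|^{2-n-\gamma})\big)\,dy$;
\item $P(B_r)=\omega\,\psi(r)^{n-1}+O(r^{1-\gamma})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=|x|$ and let
\[
\psi(s)=s\Big(1+\frac{m}{n-2}s^{2-n}-Ks^{2-n-\gamma}\Big).
\]
By \eqref{eq:asym} we can fix $K$ so large that, for all large $s$,
\begin{equation}\label{eq:sandwich}
(\psi/s)^2\,\delta\le g\le(1+Cs^{2-n-\gamma})(\psi/s)^2\,\delta .
\end{equation}
This gives (c). The differential of $\Phi$ has the eigenvalue $\psi/s$ in the $n-1$ tangential directions. In the radial direction its eigenvalue is
\[
\psi'=\psi/s-ms^{2-n}+O(s^{2-n-\gamma}).
\]
Because $m>0$, we have $0<\psi'\le\psi/s$ for large $s$, and (a) follows. By \eqref{eq:sandwich}, the density in (b) is
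\[
\big(1+O(s^{2-n-\gamma})\big)\frac{\psi/s}{\psi'}=1+ms^{2-n}+O(s^{2-n-\gamma}).
\]
Finally, $s^{2-n}=|y|^{2-n}+O(s^{4-2n})$ and $4-2n\le2-n-\gamma$.
\end{proof}

The next result takes the place of the effective volume comparison theorem in \cite[Section 3]{EM}.

\begin{theorem}\label{thm:L1}
Every competitor $\Omega$ for $B_r$ satisfies $|\Omega\sd B_r|\le C_1r^{n-\gamma/2}$, where $C_1$ depends only on the initial data set.
\end{theorem}

\begin{proof}
Let $\rho=\psi(r)$ and $E=\Phi(\Omega\setminus B_{s_0})\cup D_{\psi(s_0)}$. By (a) and (c) in Lemma \ref{lem:chart}, $E$ has finite volume and
\[
P_\delta(E)\le P(\Omega)+P(B_{s_0})\le\omega\rho^{n-1}+C\rho^{1-\gamma}.
\]
The Euclidean isoperimetric inequality gives
\begin{equation}\label{eq:volE}
|E|_\delta\le|D_\rho|_\delta+C\rho^{2-\gamma}.
\end{equation}
In particular,
\[
\int_{E\cup D_\rho}|y|^{2-n-\gamma}\,dy\le\int_{D_\rho}|y|^{2-n-\gamma}\,dy+\rho^{2-n-\gamma}|E|_\delta\le C\rho^{2-\gamma}.
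\]
Let $f(y)=1+m|y|^{2-n}$, and let $f_\rho$ be its value on $\partial D_\rho$. By (b) and the last estimate, the equality $|\Omega|=|B_r|$ implies that $\int_{D_\rho}f-\int_Ef=O(\rho^{2-\gamma})$. Since $m>0$, the function $f-f_\rho$ is positive inside $D_\rho$ and negative outside. Using \eqref{eq:volE}, we conclude that
\[
\int_{E\sd D_\rho}|f-f_\rho|=\int_{D_\rho}f-\int_Ef+f_\rho\big(|E|_\delta-|D_\rho|_\delta\big)\le C\rho^{2-\gamma}.
\]
For $\tau\in(0,1)$, the shell $\{(1-\tau)\rho\le|y|\le(1+\tau)\rho\}$ has volume at most $C\tau\rho^n$, and $|f-f_\rho|\ge c\tau\rho^{2-n}$ on its complement. Hence
\[
|E\sd D_\rho|_\delta\le C\tau\rho^n+C\tau^{-1}\rho^{n-\gamma}.
\]
Take $\tau=\rho^{-\gamma/2}$ and note that $|\Omega\sd B_r|\le C|E\sd D_\rho|_\delta+|B_{s_0}|$.
\end{proof}

\section{Large isoperimetric regions exist and are centered}\label{sec:exist}

We correct volumes by dilation. Fix a smooth vector field $X$ on $M$ that equals $\sum_ix_i\partial_i$ outside $B_1$, and let $\phi_t$ be its flow.

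\begin{lemma}\label{lem:dilate}
Suppose that $P(\Omega)\le P(B_r)$ and that $w:=\big||\Omega|-|B_r|\big|\le\frac12|B_r|$. Then there is $t\in[-1,1]$ with
\[
|\phi_t(\Omega)|=|B_r|\qquad\text{and}\qquad P(\phi_t(\Omega))\le P(\Omega)+Cw/r.
\]
\end{lemma}

\begin{proof}
By Definition \ref{def:data}, $\nabla X$ is bounded and $\dv X\ge2$ outside a compact set. Thus
\[
\frac{d}{dt}|\phi_t(\Omega)|=\int_{\phi_t(\Omega)}\dv X\ge2|\phi_t(\Omega)|-C\ge\tfrac12|B_r|
\]
as long as $|\phi_t(\Omega)|\ge\frac12|B_r|$. The volume $|B_r|$ is therefore reached at a time $t$ with $|t|\le2w/|B_r|\le1$. At this time, $P(\phi_t(\Omega))\le e^{C|t|}P(\Omega)\le P(\Omega)+C|t|r^{n-1}$.
\end{proof}

\begin{proposition}\label{prop:exist}
For all large $r$ there is an isoperimetric region of volume $|B_r|$. Every such region $\Omega$ satisfies $B_{r-d}\subset\Omega\subset B_{r+d}$, where $d=Cr^{1-\frac{\gamma}{2n}}$.
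\end{proposition}

\begin{proof}
Let $\kappa$ be the constant of Lemma \ref{lem:sobolev}, and put $d=\frac{8n}{\kappa}(C_1r^{n-\gamma/2})^{1/n}$. Then $d<r/2$ for large $r$. Let $\Omega$ be any competitor for $B_r$. For $t\in[0,d]$ define
\[
\Omega_t=(\Omega\cup B_{r-t})\cap B_{r+t},\qquad G_t=(B_{r-t}\setminus\Omega)\cup(\Omega\setminus B_{r+t}),\qquad v(t)=|G_t|.
\]
The function $v$ is absolutely continuous and non-increasing. By Theorem \ref{thm:L1},
\begin{equation}\label{eq:v0}
v(0)^{1/n}\le\frac{\kappa d}{8n}.
\end{equation}
Let $a(t)$ be the area of the cut $(S_{r-t}\setminus\Omega)\cup(S_{r+t}\cap\Omega)$. For almost every $t$ we have $P(\Omega_t)+P(G_t)=P(\Omega)+2a(t)$ and, by the coarea formula, $a(t)\le-2v'(t)$. For these $t$, Lemma \ref{lem:sobolev} gives
\[
P(\Omega_t)\le P(\Omega)-2\kappa v(t)^{\frac{n-1}{n}}-4v'(t).
\]
One of these $t$ satisfies $-4v'(t)\le\kappa v(t)^{\frac{n-1}n}$. Otherwise $v$ would be strictly decreasing, hence positive on $[0,d)$, with $(v^{1/n})'<-\frac{\kappa}{4n}$ almost everywhere. This would contradict \eqref{eq:v0}.

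Fix such a $t$. Then $P(\Omega_t)\le P(\Omega)-\kappa v(t)^{\frac{n-1}n}$, and $|\Omega_t|$ differs from $|B_r|$ by at most $v(t)$. Moreover $v(t)^{1/n}\le Cd=o(r)$. Applied to $\Omega_t\subset B_{2r}$, Lemma \ref{lem:dilate} yields a set $\Omega'\subset B_{6r}$ with $|\Omega'|=|B_r|$ and
\begin{equation}\label{eq:gain}
P(\Omega')\le P(\Omega)-\kappa v(t)^{\frac{n-1}n}+Cv(t)/r\le P(\Omega)-\tfrac\kappa2v(t)^{\frac{n-1}n}.
\end{equation}
The size of $r$ required here does not depend on $\Omega$.

By \eqref{eq:gain}, there is a minimizing sequence in the compact set $B_{6r}$. Compactness and lower semicontinuity for sets of finite perimeter produce a minimizer. If $\Omega$ is any minimizer, then \eqref{eq:gain} forces $v(t)=0$, so that $B_{r-t}\subset\Omega\subset B_{r+t}$.
\end{proof}

\begin{theorem}[{Cf. \cite[Section 4]{EM}}]\label{thm:graph}
For all large $r$, every isoperimetric region $\Omega$ of volume $|B_r|$ is the compact region bounded by $r\Sigma_u$ for some $u\in C^\infty(\Sp)$. For each $\alpha\in(0,1)$ we have $\|u\|_{C^{2,\alpha}(\Sp)}\to0$ as $r\to\infty$, uniformly in $\Omega$.
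\end{theorem}

\begin{proof}
This is a routine application of regularity theory. All estimates below are uniform in $\Omega$. Let $E=D_{1/2}\cup\{x\in A:rx\in\Omega\}$. By Proposition \ref{prop:exist}, $D_{1-o(1)}\subset E\subset D_{1+o(1)}$. Also $P_\delta(E)\le\omega+o(1)$, because $\Omega$ is a competitor. The divergence theorem gives
\begin{equation}\label{eq:excess}
\frac12\int_{\partial^*E}\Big|\nu-\frac x{|x|}\Big|^2d\area_\delta=P_\delta(E)-\int_E\frac{n-1}{|x|}\,dx=o(1).
\end{equation}
There is a constant $\Lambda$, independent of $r$, such that for every $p\in\partial E$,
\begin{equation}\label{eq:Lambda}
P_{g_r}(E)\le P_{g_r}(E')+\Lambda|E\sd E'|_\delta\qquad\text{whenever }E\sd E'\Subset D_{1/4}(p).
\end{equation}
Indeed, we may assume that $P_{g_r}(E')\le P_{g_r}(E)$. We then apply Lemma \ref{lem:dilate} to the subset of $M$ that corresponds to $E'$ and use the minimality of $\Omega$.

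Let $\sigma<\frac14$. The choice $E'=E\setminus D_\sigma(p)$ shows that $\partial^*E\cap D_\sigma(p)$ has area at most $C\sigma^{n-1}$. With \eqref{eq:excess} we obtain
\[
\sigma^{1-n}\int_{\partial^*E\cap D_\sigma(p)}\Big|\nu-\frac p{|p|}\Big|^2d\area_\delta\le C\sigma^2+\sigma^{1-n}o(1).
\]
Fix $\sigma$ small. Then Theorem \ref{thm:eps} applies at every $p\in\partial E$ once $r$ is large. So $\partial E$ is a $C^{1,\beta}$ hypersurface whose normal obeys a uniform H\"older bound. This bound and \eqref{eq:excess} imply that $\nu-x/|x|\to0$ uniformly on $\partial E$. A ray from the origin thus leaves $E$ transversally whenever it meets $\partial E$, and so it meets $\partial E$ exactly once. Hence $\partial E=\Sigma_u$, where $u\to0$ in $C^1$ and $u$ is bounded in $C^{1,\beta}$.

By the first variation, $\Sigma_u$ has constant mean curvature with respect to $g_r$ in the weak sense. By \eqref{eq:Lambda}, this constant is at most $2\Lambda$ in absolute value. Elliptic regularity shows that $u$ is smooth. Since $g_r$ is bounded in $C^2(A)$, the coefficients $a^{ij},b$ in \eqref{eq:form} are bounded in $C^{0,\beta}$, and the Schauder estimates bound $u$ in $C^{2,\beta}$. The coefficients are then uniformly Lipschitz, so $u$ is bounded in $C^{2,\alpha}$ for every $\alpha<1$. Interpolation with $u\to0$ in $C^0$ completes the proof.
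\end{proof}

\section{Uniqueness and the isoperimetric foliation}\label{sec:unique}

From now on $(M,g)$ is $C^2$-asymptotic to Schwarzschild. We write
\[
g_r=\delta+\eps_rh_r,\qquad\eps_r=r^{2-n},\qquad h_r(x)=r^{n-2}(g(rx)-\delta).
\]
By \eqref{eq:asym}, $h_r\to h_\infty:=2\varphi\,\delta$ in the Banach space $\mathcal T$ of symmetric $2$-tensors of class $C^2$ on $A$. We treat $\eps$ and $h$ as independent parameters.

\subsection{The equation}
Let $W=W^{2,n}(\Sp)$. As $\dim\Sp=n-1$, this space embeds in $C^1(\Sp)$. It is the use of $W$ in place of a H\"older space that lets us work with only two derivatives of the metric. Let $\Pi$ be the projection that removes from a function on $\Sp$ its components along $1,\theta_1,\dots,\theta_n$, and let $Z=\R\times\R^n\times\Pi L^n(\Sp)$.

Put $Q(u,\eps,h)=\int_0^1D_kH(u,t\eps h)[h]\,dt$. This is defined also for $\eps=0$, and
\begin{equation}\label{eq:Q}
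H(u,\eps h)=H(u,0)+\eps\,Q(u,\eps,h).
\end{equation}
Near $(0,0,h_\infty)\in W\times\R\times\mathcal T$ we define a map $F=(F_0,F_1,F_2)$ with values in $Z$ by
\begin{align*}
F_0(u,\eps,h)&=\int_\Sp\int_1^{1+u(\theta)}\sqrt{\det(\delta+\eps h)(s\theta)}\;s^{n-1}\,ds\,d\theta,\\
F_1(u,\eps,h)&=\int_{\Sigma_u}Q(u,\eps,h)\,\nu\,d\area_\delta,\\
F_2(u,\eps,h)&=\Pi H(u,\eps h).
\end{align*}

\begin{lemma}\label{lem:F}
Near $(0,0,h_\infty)$, the map $F$ is of class $C^1$ and
\begin{equation}\label{eq:Dh}
\|D_hF[k]\|_Z\le C\|k\|_{C^1(A)}\qquad\text{for all }k\in\mathcal T.
\end{equation}
If $u$ is as in Theorem \ref{thm:graph} and $r$ is large, then $F(u,\eps_r,h_r)=0$.
\end{lemma}

\begin{proof}
Both $H(u,\eps h)$ and $Q(u,\eps,h)$ are affine in $\nabla^2u$, with coefficients that are smooth functions of $(\theta,u,\nabla u,\eps,h\circ z_u,\partial h\circ z_u)$. Because $h\in C^2(A)$, the map $(u,h)\mapsto(u,\nabla u,h\circ z_u,\partial h\circ z_u)$ is of class $C^1$ from $W\times\mathcal T$ to $C^0(\Sp)$. So $H$ and $Q$ are $C^1$ maps into $L^n(\Sp)$. The vector area element $\nu\,d\area_\delta=(1+u)^{n-2}((1+u)\theta-\nabla u)\,d\theta$ is polynomial in $(u,\nabla u)$, and $F_0$ is clearly $C^1$. Thus $F$ is $C^1$. The bound \eqref{eq:Dh} holds since $F$ involves only $h$ and $\partial h$.

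Now let $r\Sigma_u$ bound an isoperimetric region $\Omega$ of volume $|B_r|$. Then $F_0=r^{-n}(|\Omega|-|B_r|)=0$. The function $H(u,\eps_rh_r)$ is constant, so $F_2=0$. Euclidean volume and area are invariant under translations, so
\[
\int_{\Sigma_u}\nu\,d\area_\delta=0\qquad\text{and}\qquad\int_{\Sigma_u}H(u,0)\,\nu\,d\area_\delta=0.
\]
Integrating \eqref{eq:Q} against $\nu$, we find that $\eps_rF_1=0$.
\end{proof}

\subsection{The linearization}
At $\eps=0$ the metric is flat, but $F_1$ still depends on the mass. This removes the kernel that comes from translations.

\begin{lemma}\label{lem:L}
The operator $L=D_uF(0,0,h_\infty):W\to Z$ is an isomorphism, and
\begin{equation}\label{eq:Lxi}
L(\xi\cdot\theta)=\big(0,\,(n-1)m\omega\,\xi,\,0\big)\qquad\text{for all }\xi\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
The first and the last component of $Lv$ are $\int_\Sp v$ and $-\Pi(\Delta_\Sp v+(n-1)v)$. Both vanish on the linear functions $\xi\cdot\theta$, which form the kernel of $\Delta_\Sp+n-1$. By the $L^p$ theory of the Laplacian, the two components together map the functions in $W$ that are $L^2$-orthogonal to this kernel isomorphically onto $\R\times\Pi L^n(\Sp)$. So $L$ is block triangular, and it remains to compute the middle component in \eqref{eq:Lxi}.

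For small $\xi$, the unit sphere centered at $\xi$ is $\Sigma_{u_\xi}$, where $u_\xi=\xi\cdot\theta+O(|\xi|^2)$ in $W$. Its mean curvature in a conformal metric $e^{2w}\delta$ is $(n-1)e^{-w}(1+\partial_\nu w)$. Taking $e^{2w}=1+2\eps\varphi$ and differentiating at $\eps=0$ gives
\[
Q(u_\xi,0,h_\infty)=(n-1)(\partial_\nu\varphi-\varphi).
\]
At the point $\xi+\nu$ of this sphere,
\[
\varphi=\frac m{n-2}-m\,\xi\cdot\nu+O(|\xi|^2),\qquad\partial_\nu\varphi=-m+(n-1)m\,\xi\cdot\nu+O(|\xi|^2).
\]
Since $\int_\Sp\theta\,d\theta=0$ and $\int_\Sp(\xi\cdot\theta)\,\theta\,d\theta=\frac\omega n\xi$, we obtain
\[
F_1(u_\xi,0,h_\infty)=(n-1)m\omega\,\xi+O(|\xi|^2).\qedhere
\]
\end{proof}

\subsection{The foliation}

\begin{theorem}[{Cf. \cite[Section 5]{EM}}]\label{thm:unique}
There is $r_0$ such that for each $r\ge r_0$ there is exactly one isoperimetric region of volume $|B_r|$. Write its boundary as $r\Sigma_{u_r}$ and let $V_0=|B_{r_0}|$. Then
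\[
(r,\theta)\mapsto r(1+u_r(\theta))\,\theta
\]
is a smooth diffeomorphism from $[r_0,\infty)\times\Sp$ onto $M\setminus\operatorname{int}\Omega_{V_0}$.
\end{theorem}

\begin{proof}
By symmetry, $F(0,0,h_\infty)=0$. By Lemmas \ref{lem:F} and \ref{lem:L}, the implicit function theorem applies at this point. It provides a neighborhood of $0$ in $W$ in which $F(\,\cdot\,,\eps,h)$ has exactly one zero for every $(\eps,h)$ near $(0,h_\infty)$, and this zero is a $C^1$ function of $(\eps,h)$. By Theorem \ref{thm:graph} and Lemma \ref{lem:F}, for large $r$ the graph function of every isoperimetric region of volume $|B_r|$ is the zero that belongs to $(\eps_r,h_r)$. This proves uniqueness.

Since $g$ is smooth, $r\mapsto h_r$ is a smooth curve in $\mathcal T$. So $r\mapsto u_r$ is a $C^1$ curve in $W$. Differentiating $F(u_r,\eps_r,h_r)=0$ gives
\[
D_uF[r\partial_ru_r]=(n-2)\eps_r\,\partial_\eps F-D_hF[r\partial_rh_r].
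\]
As $h_\infty$ is homogeneous of degree $2-n$,
\[
r\partial_rh_r=(n-2)h_r+x\cdot\partial h_r\longrightarrow(n-2)h_\infty+x\cdot\partial h_\infty=0\qquad\text{in }C^1(A).
\]
Using \eqref{eq:Dh} and $D_uF\to L$, we see that $r\partial_ru_r\to0$ in $W$, and hence uniformly. It follows that $\partial_r\big(r(1+u_r)\big)\to1$ uniformly on $\Sp$. For large $r_0$, the map in the statement is therefore a $C^1$ diffeomorphism onto $M\setminus\operatorname{int}\Omega_{V_0}$.

It remains to check that it is smooth. Fix $r$ and $j\ge1$. Since $g$ and $u_r$ are smooth, $(u,s)\mapsto F(u,\eps_s,h_s)$ is a smooth map from a neighborhood of $(u_r,r)$ in $W^{j+2,n}(\Sp)\times\R$ to $\R\times\R^n\times\Pi W^{j,n}(\Sp)$. Its derivative in $u$ is invertible from $W$ to $Z$, and by elliptic regularity also between these smaller spaces. By the implicit function theorem and uniqueness, $s\mapsto u_s$ is a smooth curve in $W^{j+2,n}(\Sp)$ near $s=r$. As $j$ is arbitrary, $u_r(\theta)$ is smooth in $(r,\theta)$.
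\end{proof}

Since $r\mapsto|B_r|$ is smooth with positive derivative, the leaves may equally be parametrized by their volume.

\section{The center of mass}\label{sec:com}

We sum over repeated indices. For a symmetric $2$-tensor $k$, define $I(k,r)\in\R^n$ by
\begin{equation}\label{eq:I}
I_l(k,r)=\int_{|x|=r}\big(x_l(k_{ij,i}-k_{ii,j})-k_{jl}+k_{ii}\delta_{jl}\big)\frac{x_j}{r}\,d\area_\delta .
\end{equation}
The center of mass of $(M,g)$ is
\[
\CM=\lim_{r\to\infty}\CM(r),\qquad\text{where}\quad\CM(r)=\frac{I(g,r)}{2(n-1)m\omega}.
\]
The limit exists when $(M,g)$ is asymptotically even; see Lemma \ref{lem:limit}. As in \cite{EM}, the center of mass of a hypersurface in the end is the mean of $x$ with respect to Euclidean area.

\begin{theorem}[{Cf. \cite[Section 6]{EM}}]\label{thm:com}
Suppose that $(M,g)$ is also asymptotically even. Then $ru_r\to\CM\cdot\theta$ in $C^1(\Sp)$, and the center of mass of $r\Sigma_{u_r}$ tends to $\CM$, as $r\to\infty$.
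\end{theorem}

\begin{proof}
We evaluate $F$ on the coordinate sphere, that is, at $u=0$. Let $k_r(x)=r^{n-2}(g-g_m)(rx)$, so that $\|k_r\|_{C^2(A)}=O(r^{-\gamma})$. The metric $\delta+\eps_r(h_r-k_r)$ is a rescaling of $g_m$. By rotational symmetry, $Q(0,\eps_r,h_r-k_r)$ is a constant $c_r$. Now $Q(0,\eps,h)$ is a smooth function of $(\theta,\eps,h(\theta),\partial h(\theta))$, and it is linear in $h$ when $\eps=0$. So for bounded $h$ its derivative in the direction $k$ is $Q(0,0,k)+O(|\eps|\,\|k\|_{C^1})$. Hence, uniformly on $\Sp$,
\[
Q(0,\eps_r,h_r)=c_r+Q(0,0,k_r)+O(r^{2-n-\gamma}).
\]
At $(0,\eps_r,h_r)$ we thus have $F_0=0$ and $F_2=\eps_r\Pi Q=O(r^{2-n-\gamma})$. By Lemma \ref{lem:flux},
\[
F_1=-\tfrac12I(k_r,1)+O(r^{2-n-\gamma}).
\]
Parity gives $I(g_m,r)=0$, and then scaling gives $I(k_r,1)=r^{-1}I(g,r)$. Comparing with \eqref{eq:Lxi}, and using $3-n-\gamma\le-\gamma$, we arrive at
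\begin{equation}\label{eq:F0}
r\,F(0,\eps_r,h_r)=-L(\CM(r)\cdot\theta)+O(r^{-\gamma})\qquad\text{in }Z.
\end{equation}
On the other hand,
\[
0=F(u_r,\eps_r,h_r)=F(0,\eps_r,h_r)+L_ru_r,\qquad L_r:=\int_0^1D_uF(tu_r,\eps_r,h_r)\,dt,
\]
and $L_r\to L$ in operator norm because $F$ is $C^1$. With \eqref{eq:F0} this gives
\[
ru_r=L_r^{-1}L(\CM(r)\cdot\theta)+O(r^{-\gamma})\longrightarrow\CM\cdot\theta\qquad\text{in }W\subset C^1(\Sp).
\]
In particular $\|u_r\|_{C^1}=O(r^{-1})$, so the Euclidean area element of $\Sigma_{u_r}$ is $(1+(n-1)u_r+O(r^{-2}))\,d\theta$. The center of mass of $r\Sigma_{u_r}$ is therefore
\[
\frac{r\int_\Sp\big(1+nu_r+O(r^{-2})\big)\,\theta\,d\theta}{\omega+O(r^{-1})}\longrightarrow\frac n\omega\int_\Sp(\CM\cdot\theta)\,\theta\,d\theta=\CM.\qedhere
\]
\end{proof}

\appendix

\section{Two standard facts about perimeter}\label{app:perimeter}

\begin{lemma}[{Cf. \cite[Lemma 3.1]{SY} and \cite[Lemma 2.4]{EM3}}]\label{lem:sobolev}
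For every initial data set there is $\kappa>0$ such that $P(G)\ge2\kappa|G|^{\frac{n-1}n}$ for all Borel sets $G\subset M$ of finite volume.
\end{lemma}

\begin{proof}
Let $f\in C^1_c(M)$. The Euclidean Sobolev inequality and a finite partition of unity give
\[
\|f\|_{L^{n/(n-1)}(M)}\le C\|df\|_{L^1(M)}+C\|f\|_{L^1(B_2)}.
\]
Since $B_2$ is connected, the Poincar\'e inequality bounds $\|f\|_{L^1(B_2)}$ by $C\|df\|_{L^1(M)}+C\|f\|_{L^1(B_2\setminus B_1)}$. For $s\ge1$ we have $|f(s\theta)|\le\int_1^\infty|\partial_tf(t\theta)|\,t^{n-1}dt$. Integrating over $s\in[1,2]$ and $\theta\in\Sp$ gives $\|f\|_{L^1(B_2\setminus B_1)}\le C\|df\|_{L^1(M)}$. Thus $\|f\|_{L^{n/(n-1)}(M)}\le C\|df\|_{L^1(M)}$. The lemma follows by approximating the indicator function of $G$.
\end{proof}

The next statement is De Giorgi's small excess regularity theorem for almost minimizers, which we quote. See \cite[Theorem 26.3]{Maggi} for the flat metric, and \cite{DS} or \cite[Theorem 9.2]{Simmons} for variable coefficients. The perimeter of a metric $\tilde g$ is the surface energy considered in \cite{Simmons} with coefficient matrix $\det(\tilde g)\,\tilde g^{-1}$. There is no restriction on the dimension.

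\begin{theorem}\label{thm:eps}
Given $n$ and $\Lambda$, there are $\beta,\eta\in(0,1)$ with the following property. Let $D=D_\sigma(p)\subset\R^n$ with $\sigma\le\eta$, and let $\tilde g$ be a smooth metric on $D$ with $\|\tilde g-\delta\|_{C^1(D)}\le\eta$. Let $E$ be a set of finite perimeter with $p\in\partial E$ such that
\[
P_{\tilde g}(E;D)\le P_{\tilde g}(E';D)+\Lambda|E\sd E'|_\delta\qquad\text{whenever }E\sd E'\Subset D.
\]
Suppose that $\int_{\partial^*E\cap D}|\nu-e|^2\,d\area_\delta\le\eta\,\sigma^{n-1}$ for some unit vector $e$. Then $\partial E\cap D_{\eta\sigma}(p)$ is a $C^{1,\beta}$ hypersurface, on which
\[
|\nu(x)-\nu(x')|\le\eta^{-1}\big(|x-x'|/\sigma\big)^\beta.
\]
\end{theorem}

\section{Two computations with the center of mass integral}\label{app:com}

Both computations are known, and we include them for completeness. The first is the linear form of an identity of L.-H. Huang \cite{Huang1,Huang2}. The proof by integration by parts follows \cite[Appendix F]{EM}; see also \cite{EK}. We need it only on the unit sphere about the origin.

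\begin{lemma}\label{lem:flux}
For every $k\in\mathcal T$ we have $\int_\Sp Q(0,0,k)\,\theta\,d\theta=-\frac12I(k,1)$.
\end{lemma}

\begin{proof}
Let $s=|x|$, and let $\{e_a\}$ be an orthonormal basis of $T_\theta\Sp$. In any metric, the mean curvature of $\Sp$ is the tangential trace of the Hessian of $s$, divided by $|ds|$. We differentiate this expression at $\delta$ in the direction $k$. The variations of $|ds|$, of the trace, and of the Christoffel symbols give
\[
Q(0,0,k)=\tfrac{n-1}2k(\theta,\theta)-\tr_\Sp k-(\partial_{e_a}k)(e_a,\theta)+\tfrac12(\partial_\theta k)(e_a,e_a),
\]
where $\partial_\theta$ is the Euclidean derivative in the radial direction $\theta$. The tangential vector field $T=k(\theta,e_a)e_a$ has divergence
\[
\dv_\Sp T=(\partial_{e_a}k)(e_a,\theta)+\tr_\Sp k-(n-1)k(\theta,\theta).
\]
Hence
\[
2Q(0,0,k)=(k_{ii,j}-k_{ij,i})\theta_j-\tr_\Sp k-\dv_\Sp T.
\]
Multiply by $\theta_l$ and integrate. The claim follows from $\tr_\Sp k=k_{ii}-k(\theta,\theta)$ and
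\[
-\int_\Sp\theta_l\dv_\Sp T\,d\theta=\int_\Sp\big(k_{jl}\theta_j-\theta_l\,k(\theta,\theta)\big)\,d\theta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
If $(M,g)$ is asymptotically even, then $\CM(r)$ converges as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $q=g-g_m$. By parity, $I(g,r)=I(q,r)$. By \eqref{eq:I}, $I_l(q,r)$ is the flux of a vector field whose Euclidean divergence is $x_l(q_{ij,ij}-q_{ii,jj})$. We subtract the coordinate expression for the scalar curvature of $g_m$, which vanishes, from that of $g$. This gives
\[
q_{ij,ij}-q_{ii,jj}=\Scal+O(|x|^{2-2n-\gamma}).
\]
Since $3-2n\le-n$, the divergence theorem shows that for $r'>r$,
\[
I_l(q,r')-I_l(q,r)=\frac12\int_{r<|x|<r'}x_l\big(\Scal(x)-\Scal(-x)\big)\,dx+O(r^{-\gamma})=O(r^{-\gamma}).\qedhere
\]
\end{proof}

\end{document}
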